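\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\PL}{PL}

\title[Local Models and Branched Manifolds]{Local Models and Branched Manifolds:\\ A Short Proof of the Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cooper, Mavrakis and Patel says that a family of compact PL $n$-manifolds is determined by finitely many local models exactly when it is the family that immerses into some compact branched $n$-manifold. We give a short, self-contained proof, in every dimension and allowing boundary. In one direction, the branched manifold is subdivided so that local immersions are forced to agree. In the other, the models themselves serve as charts, and they lift to every immersed manifold because they are simply connected.
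\end{abstract}

\maketitle

\section{Introduction}

A local condition on a triangulation can have strong global consequences. A closed surface with six triangles at each vertex must be a torus or a Klein bottle. Other local conditions are very permissive: Cooper and Thurston \cite{CT} found five vertex links that suffice to triangulate all closed orientable $3$-manifolds.

Cooper, Mavrakis and Patel \cite{CMP} call a family of manifolds \emph{locally combinatorially defined} (LCD) if membership amounts to having a triangulation in which each vertex has a neighborhood taken from a fixed finite list of triangulated balls, the \emph{models}. They call a family \emph{BM} if membership amounts to immersing properly into a fixed compact branched manifold of the same dimension. The goal of this paper is a simpler proof of their main theorem, which they have since applied to Sol manifolds \cite{Sol}.

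\begin{theorem}[{\cite[Theorem 1.1]{CMP}}]\label{main}
For families of compact PL $n$-manifolds, the properties LCD and BM are equivalent.
\end{theorem}

The only earlier proof we know of is the one in \cite{CMP}. It passes through a third notion, that of a family defined by labeled models. To get from BM to LCD, labels are encoded by subdivisions. One must then show that a manifold which looks locally like such a subdivision really is one, and reconstruct the coarse triangulation and its labels. To get from LCD to BM, each vertex is labeled by a colored metric ball, its \emph{geography}. Two auxiliary sets of models are introduced, and geographies are propagated along edge paths. Two observations replace all of these steps.

\begin{enumerate}
\item \emph{Subdivide the target.} If the branched manifold is subdivided rigidly, then the maps into it supplied by neighboring models agree. They therefore form an immersion, and no coarse triangulation has to be recovered.
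\item \emph{Use the models as charts.} If each vertex records which models contain it, one obtains a branched manifold whose charts map onto whole models. Over the interior of a model, an immersed manifold is then a covering space. A ball is simply connected, so the model lifts in one step.
\end{enumerate}

Sections \ref{sec:rigid} and \ref{sec:colors} prepare (1) and (2), with one lemma each. Section \ref{sec:branched} proves the lifting lemma for balls, which also shows that triangulations pull back under immersions. Section \ref{sec:equiv} proves the theorem. The example in Section \ref{sec:example} explains why it is the models, and not metric balls, that should be lifted.

Several ingredients come from \cite{CMP}: the subdivision of a simplex by chains of stellar moves, the use of vertex degrees to recognize it, the pullback triangulation, and the idea of identifying vertices of colored manifolds and projecting to a simplex of colors to get charts. Everything we need about them is proved here. Colorings are also encoded in triangulations in \cite[Section 6]{ALSY}. Building a branched manifold by identifying points with the same local data is standard for tiling spaces; see \cite{AP}, \cite{BBG}, and the account of G\"ahler's construction in \cite{Sadun}.

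\section{Combinatorial Characterizations}\label{sec:background}

Manifolds are compact and connected, and may have boundary. We do not distinguish a simplicial complex from its underlying space. The \emph{star} $\st(x)$ of a vertex is the union of the simplices that contain it, and the \emph{open star} is the union of their interiors. A subcomplex is a neighborhood of $x$ exactly when it contains $\st(x)$. For a ball $B$ we write $\intr B=B\setminus\partial B$.

\begin{definition}
A \emph{local model} $(K,v)$ is a triangulated PL $n$-ball $K$ with a chosen vertex $v$. Let $\M$ be a finite set of local models. A triangulated $n$-manifold is \emph{modeled on $\M$} if each vertex $x$ has a neighborhood $U_x$ that is a subcomplex, with $(U_x,x)$ simplicially isomorphic to a member of $\M$. The manifolds PL homeomorphic to one modeled on $\M$ form the family $\PL(\M)$. Families of this form are called \emph{LCD}.
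\end{definition}

We use the following textbook facts, together with elementary covering space theory.

\begin{itemize}
\item \emph{Triangulation} \cite[Chapter 2]{RS}. After subdivision, a PL map between compact polyhedra is simplicial, and finitely many given compact subpolyhedra are subcomplexes. Vertex stars in a triangulated PL $n$-manifold are PL $n$-balls.
\item \emph{Invariance of domain.} A continuous injection from an open subset of $\RR^n$ to an $n$-manifold is an open map, and its image misses the boundary.
\item \emph{Unique lifting.} Let $g:A\to B$ be a locally injective map of polyhedra, and let $s,t:Z\to A$ be continuous, with $Z$ connected and $gs=gt$. If $s$ and $t$ agree at one point then $s=t$, since the set where they agree is open and closed.
\end{itemize}

\section{Rigid Subdivisions}\label{sec:rigid}

This section subdivides a complex so that a copy of any of its subdivided $n$-simplices, found in any $n$-manifold, reveals where it came from. If $X^*$ is a subdivision of $X$, then $Y^*$ denotes the induced subdivision of a subcomplex $Y$. To \emph{star} a simplex at an interior point is to replace it by the cone from that point on its boundary. The construction is that of \cite[Lemma 3.4]{CMP}, with different chain lengths.

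\begin{lemma}[Rigidity]\label{rigid}
Let $n\ge2$. Every finite $n$-dimensional complex $X$ has a subdivision $X^*$ with the following property. Let $\sigma,\tau$ be $n$-simplices of $X$, and let $\alpha:\sigma^*\to N$ and $\beta:\tau^*\to N$ be simplicial embeddings into a triangulated $n$-manifold. If their images share an $n$-simplex, then $\sigma=\tau$ and $\alpha=\beta$.
\end{lemma}

\begin{proof}
Choose pairwise distinct integers $k(\sigma,a)>2n+2$, one for each $n$-simplex $\sigma$ and each vertex $a$ of $\sigma$. We call these vertices the \emph{corners} of $\sigma$. Star $\sigma$ at a point $o$. For each corner $a$, with opposite face $F$, put $a_0=o$ and star $F*a_{i-1}$ at a point $a_i$, for $i=1,\dots,k(\sigma,a)$ in turn. This does not change $\partial\sigma$, so it defines a subdivision $X^*$.

The new vertices of $\sigma^*$ span a tree $T_\sigma$ that meets every $n$-simplex of $\sigma^*$. It consists of $n+1\ge3$ legs issuing from $o$, with lengths $k(\sigma,a)$. The vertex $o$ is adjacent to all the corners, and for $i\ge1$ the vertex $a_i$ is adjacent to exactly the corners other than $a$. So in $\sigma^*$ the vertices of $T_\sigma$ have degree at most $2n+2$, and the corners have larger degree.

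Let $L$ be the subgraph of $N$ spanned by the vertices of degree at most $2n+2$. By invariance of domain, $\alpha(\sigma^*)$ contains the star in $N$ of each vertex of $\alpha(T_\sigma)$, so it is the union of these stars. Thus $\alpha$ preserves the degrees of the vertices of $T_\sigma$, and it cannot lower the degrees of the corners. It follows that $\alpha(T_\sigma)$ is a component of $L$ and equals $L\cap\alpha(\sigma^*)$. The same holds for $\beta$.

A shared $n$-simplex has a vertex in $L$, which then lies in both trees. Hence $\alpha(T_\sigma)=\beta(T_\tau)$, and taking stars gives $\alpha(\sigma^*)=\beta(\tau^*)$. The isomorphism $\beta^{-1}\alpha$ takes $T_\sigma$ to $T_\tau$. Since no two legs have the same length, $\sigma=\tau$ and $\beta^{-1}\alpha$ fixes $T_\sigma$ pointwise. It also fixes each corner $a$, which is the only corner not adjacent to $a_1$.
\end{proof}

\section{Colors and Addresses}\label{sec:colors}

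Fix a finite set $\M$ of local models. We construct the finite complex that will become its branched manifold. Let $Q$ be the disjoint union of the triangulated manifolds modeled on $\M$, one from each of the countably many isomorphism classes. Choose a model neighborhood $U_x$ for every vertex $x$ of $Q$.

Suppose each model has at most $m$ vertices. Then degrees in $Q$ are less than $m$, and any two vertices of $U_x$ are joined by a path of fewer than $m$ edges. So there is a uniform bound on the number of vertices that share some $U_x$ with a given vertex. Coloring the vertices greedily, we can therefore use finitely many colors and repeat no color within any $U_x$. Regard the coloring as a simplicial map $c:Q\to\Delta$, where $\Delta$ is the simplex whose vertices are the colors. It maps $U_x$ isomorphically onto a ball
\[
B_x=c(U_x)\subset\Delta .
\]
Let $\mathcal B$ be the finite set of subcomplexes of $\Delta$ that arise in this way.

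\begin{definition}
The \emph{address} of a vertex $y$ of $Q$ is
\[
\ell(y)=\bigl(\,c(y),\ B_y,\ \{B_x : y\in U_x\}\,\bigr).
\]
Let $\W$ be the finite simplicial complex whose vertices are the addresses and whose simplices are the images under $\ell$ of the simplices of $Q$.
\end{definition}

Thus $\ell:Q\to\W$ is a simplicial surjection, and the first entry of the address defines a simplicial map $p:\W\to\Delta$ with $p\ell=c$. For $B\in\mathcal B$ put
\[
Q_B=\bigcup_{B_x=B}U_x,\qquad \W_B=\ell(Q_B),\qquad O_B=\W_B\cap p^{-1}(\intr B).
\]

\begin{lemma}\label{address}
\textup{(a)} For each vertex $x$ of $Q$, the star of $\ell(x)$ in $\W$ lies in $\W_{B_x}$.

\textup{(b)} For each $B\in\mathcal B$, the set $O_B$ is open in $\W$.
\end{lemma}

\begin{proof}
(a) A simplex containing $\ell(x)$ is the image of a simplex containing a vertex $y$ with $\ell(y)=\ell(x)$. The latter simplex lies in $U_y$, and $B_y=B_x$ by the second entry of the address.

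(b) We first show that $\ell^{-1}(\W_B)=Q_B$. Let $\sigma$ be a simplex with $\ell(\sigma)\subset\W_B$, and let $y$ be a vertex of $\sigma$. Then $y$ has the same address as a vertex of $Q_B$. By the third entry, $y\in U_x$ for some $x$ with $B_x=B$. Now $c(\sigma)\subset p(\W_B)=B$, so $c(\sigma)=c(\sigma')$ for a simplex $\sigma'$ of $U_x$. Since $y$ is the only vertex of its color in $U_x$, it is a vertex of $\sigma'$. So $\sigma$ and $\sigma'$ both lie in $U_y$, where $c$ is injective. Hence $\sigma=\sigma'\subset Q_B$.

It follows that $\ell^{-1}(O_B)$ is the union of the sets $\intr U_x$ with $B_x=B$. This union is open in $Q$ by invariance of domain. A simplicial surjection is a quotient map, so $O_B$ is open.
\end{proof}

\section{Branched Manifolds}\label{sec:branched}

Branched manifolds are due to Williams \cite{Williams}. We use the PL version of \cite[Definition 5.1]{CMP}. In this section $\W$ is arbitrary.

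\begin{definition}\label{def:branched}
A \emph{branched $n$-manifold} is a polyhedron $\W$, possibly disconnected, with a collection of PL maps $\pi_i:\W_i\to[0,1]^n$, called \emph{charts}, such that:
\begin{enumerate}
\item[(i)] the interiors of the sets $\W_i\subset\W$ cover $\W$;
\item[(ii)] each $\W_i$ is a finite union of \emph{sheets}, that is, subsets that $\pi_i$ maps PL homeomorphically onto $[0,1]^n$;
\item[(iii)] each point interior to both $\W_i$ and $\W_j$ has a neighborhood on which $\pi_i$ and $\pi_j$ have the same fibers.
\end{enumerate}
The \emph{boundary} is defined, using a chart whose domain is a neighborhood of $w$, by
\begin{equation}\label{bdy}
w\in\partial\W\iff\pi_i(w)\in\partial[0,1]^n .
\end{equation}
A PL map $\Omega:M\to\W$ from a PL $n$-manifold is a (proper) \emph{immersion} if $\Omega^{-1}(\partial\W)=\partial M$ and each $\pi_i\Omega$ is locally injective on its domain.
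\end{definition}

The choice of chart in \eqref{bdy} does not matter. Indeed, take a compact neighborhood $U$ of $w$ as in (iii). Then $\pi_i(U)$ and $\pi_j(U)$ are the same quotient of $U$. They are neighborhoods of $\pi_i(w)$ and $\pi_j(w)$ in the cube, by (ii), so invariance of domain applies.

A compact $\W$ is covered by the interiors of finitely many chart domains. So it is a finite union of sheets whose boundaries together contain $\partial\W$. It therefore has an $n$-dimensional triangulation with $\partial\W$ in the $(n-1)$-skeleton.

Note that immersions are locally injective, and that being an immersion is a local condition on $M$. The next lemma will be applied once to a simplex and once to a model. A \emph{section} of $g:A\to B$ is a continuous map $s:B\to A$ with $gs=\mathrm{id}$.

\begin{lemma}[Ball Lifting]\label{lift}
Let $g:A\to B$ be a locally injective PL map from a compact polyhedron to a PL $n$-ball. Suppose $A^\circ=g^{-1}(\intr B)$ is locally homeomorphic to $\RR^n$. Then each point in the closure of $A^\circ$ lies in the image of a section of $g$. Every section is PL, and is simplicial if $g$ is simplicial.
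\end{lemma}

\begin{proof}
In any triangulations that make $g$ simplicial, $g$ is injective on each simplex. The components of the preimage of an open simplex are then open simplices, each mapped affinely and bijectively onto it. So a section over an open simplex is an affine map onto an open simplex. This proves the last sentence of the lemma.

For existence, we may assume that $B$ is a convex polytope and that $A$ lies in a Euclidean space. The map $A^\circ\to\intr B$ is a local homeomorphism by invariance of domain, and is proper because $A$ is compact. So it is a finite covering. Since $\intr B$ is simply connected, $A^\circ$ is the union of the images of finitely many sections over $\intr B$.

By the first paragraph, each of these sections is a continuous map on a convex set with finitely many affine pieces. It is therefore Lipschitz, and extends to a section over $B$. The union of the images of the extensions is compact and contains $A^\circ$.
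\end{proof}

\begin{lemma}[Pullback; compare {\cite[Lemma 5.6]{CMP}}]\label{pullback}
Let $\W$ be a compact branched $n$-manifold, triangulated with $\partial\W$ in the $(n-1)$-skeleton, and let $\Omega:M\to\W$ be an immersion. Then $M$ has a PL triangulation in which $\Omega$ is simplicial and is injective on every vertex star.
\end{lemma}

\begin{proof}
A \emph{lift} of a simplex $\sigma$ of $\W$ is a PL section of $\Omega^{-1}(\sigma)\to\sigma$. If $\dim\sigma=n$, then $\Omega^{-1}(\intr\sigma)$ is an open subset of $M\setminus\partial M$, so Lemma \ref{lift} applies. The union of these open sets is dense, because the preimage of the $(n-1)$-skeleton has dimension less than $n$. So the images of the lifts cover $M$.

If lifts of $\sigma$ and $\tau$ have images that meet, then by unique lifting they agree on $\sigma\cap\tau$, and their images intersect exactly in this common face. In particular there are finitely many lifts, as $\Omega$ has finite fibers. The lifts thus triangulate $M$, and $\Omega$ is simplicial. Finally, $\Omega$ is injective near a vertex $v$ and commutes with radial contraction towards $v$ and $\Omega(v)$, so it is injective on $\st(v)$.
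\end{proof}

\section{The Equivalence Theorem}\label{sec:equiv}

\begin{definition}
For a compact branched $n$-manifold $\W$, let $\PL(\W)$ be the family of PL $n$-manifolds that admit an immersion into $\W$. Families of this form are called \emph{BM}.
\end{definition}

Theorem \ref{main} is the combination of the next two theorems.

\begin{theorem}\label{BMtoLCD}
For every compact branched $n$-manifold $\W$ there is a finite set $\M$ of local models with $\PL(\M)=\PL(\W)$.
\end{theorem}

\begin{proof}
The empty family is given by $\M=\emptyset$, and for $n\le1$ every family is LCD. Indeed, a point is modeled on itself. An edge with a chosen endpoint defines the interval, a path of two edges with its middle vertex defines the circle, and these two models together define both.

Now let $n\ge2$. Triangulate $\W$ with $\partial\W$ in the $(n-1)$-skeleton, and let $\W^*$ be the subdivision from Lemma \ref{rigid}. Given an immersion $\Omega:M\to\W$, triangulate $M$ by Lemma \ref{pullback}. Subdivide each simplex in the same way as its image, so that $\Omega:M^*\to\W^*$ is simplicial. Each vertex $u$ of $M^*$ lies in the open star of a vertex of $M$. The corresponding closed star $S\subset M$ is a PL ball, is a neighborhood of $u$, and is embedded by $\Omega$. Let $\M$ consist of all the pairs
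\[
\bigl(\Omega(S)^*,\ \Omega(u)\bigr)
\]
obtained from all immersions. These are pointed subcomplexes of $\W^*$, so $\M$ is finite. Each $M^*$ is modeled on $\M$, so $\PL(\W)\subset\PL(\M)$.

Conversely, let $N$ be modeled on $\M$. For each vertex $x$ of $N$, choose an isomorphism from a model neighborhood $(U_x,x)$ to a member of $\M$, and regard it as an embedding $f_x:U_x\to\W^*$. Suppose $x$ and $y$ are vertices of an $n$-simplex $\rho$, so that $\rho\subset U_x\cap U_y$. There are $n$-simplices $\sigma,\tau$ of $\W$ with
\[
f_x(\rho)\subset\sigma^*\subset f_x(U_x),\qquad f_y(\rho)\subset\tau^*\subset f_y(U_y).
\]
Lemma \ref{rigid}, applied to $f_x^{-1}|_{\sigma^*}$ and $f_y^{-1}|_{\tau^*}$, shows that $f_x=f_y$ on $\rho$.

Therefore $f(y)=f_y(y)$ defines a simplicial map $f:N\to\W^*$ that equals $f_x$ on $\st(x)$ for every $x$. On the open star of $x$, the map $f$ is thus a PL homeomorphism onto an open star in some $M^*$, followed by an immersion $\Omega:M\to\W$. Being an immersion is a local condition, so $f$ is an immersion and $N\in\PL(\W)$.
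\end{proof}

\begin{theorem}\label{LCDtoBM}
For every finite set $\M$ of local models of dimension $n$ there is a compact branched $n$-manifold $\W$ with $\PL(\W)=\PL(\M)$.
\end{theorem}

\begin{proof}
Take $\ell:Q\to\W$ and $p:\W\to\Delta$ from Section \ref{sec:colors}. Identify each ball $B\in\mathcal B$ with $[0,1]^n$ by a PL homeomorphism, and use the restrictions $p:\W_B\to B$ as charts. Condition (i) of Definition \ref{def:branched} follows from Lemma \ref{address}(a). For (ii), the subcomplexes $\ell(U_x)$ with $B_x=B$ are finitely many sheets that cover $\W_B$. Condition (iii) holds because all the charts are restrictions of one map.

\medskip
\noindent\textbf{Claim:} $\ell$ is an immersion on each component of $Q$. Hence $\PL(\M)\subset\PL(\W)$.

\medskip
\noindent\textbf{Proof of Claim:} The map $p\ell=c$ is locally injective, so only the boundary condition needs checking. Let $q$ lie in the open star of a vertex $x$. Then $U_x$ is a neighborhood of $q$, and $\W_{B_x}$ is a neighborhood of $\ell(q)$ by Lemma \ref{address}(a). So \eqref{bdy} gives
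\[
q\in\partial Q\iff q\in\partial U_x\iff c(q)\in\partial B_x\iff \ell(q)\in\partial\W ,
\]
as required.\hfill$\blacksquare$

\medskip
Conversely, let $\Omega:M\to\W$ be an immersion. Since $\partial\W=\ell(\partial Q)$ lies in the $(n-1)$-skeleton, Lemma \ref{pullback} triangulates $M$ so that $\Omega$ is simplicial. We find a model neighborhood of a given vertex $v$ of $M$. Choose a vertex $x$ of $Q$ with $\ell(x)=\Omega(v)$, and put
\[
B=B_x,\qquad A=\Omega^{-1}(\W_B),\qquad g=p\,\Omega:A\to B .
\]
The map $g$ is simplicial and locally injective. The set $O_B$ is open by Lemma \ref{address}(b), and so it misses $\partial\W$ by \eqref{bdy}. Hence $A^\circ=g^{-1}(\intr B)=\Omega^{-1}(O_B)$ is an open subset of $M\setminus\partial M$. By Lemma \ref{address}(a), $\st(v)\subset A$. The interior of any $n$-simplex at $v$ maps onto an open $n$-simplex of $B$, so $v$ is in the closure of $A^\circ$.

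Lemma \ref{lift} now gives a simplicial section $s:B\to A$ whose image contains $v$. By unique lifting, $sg$ is the identity on $\st(v)$. So the subcomplex $s(B)$ is a neighborhood of $v$, and
\[
(s(B),v)\cong(B,c(x))\cong(U_x,x).
\]
Thus $M$ is modeled on $\M$.
\end{proof}

\begin{remark}
In \cite{CMP}, immersions are also described as maps that locally embed into sheets. The proof works equally well with that description. Lemma \ref{pullback} and Theorem \ref{BMtoLCD} use only local injectivity, the boundary condition, and the local nature of the definition. In Theorem \ref{LCDtoBM}, the map $\ell$ embeds each $U_x$ as a sheet, and $p\,\Omega$ is locally injective because $p$ is injective on every sheet.
\end{remark}

\section{An Example}\label{sec:example}

Let $\M$ consist of one model, six triangles around a central vertex. Triangulate $\RR^2$ by cutting each square of the integer grid along its diagonal of slope $1$. The tori $M_4=\RR^2/4\ZZ^2$ and $M_8=\RR^2/8\ZZ^2$ are modeled on $\M$. Composing the covering $M_8\to M_4$ with $\ell$ gives an immersion of $M_8$ into the branched manifold of Theorem \ref{LCDtoBM}.

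All $16$ vertices of $M_4$ are within two edges of any given vertex, whereas a ball of radius $2$ in $M_8$ already has $19$ vertices. So for $d\ge2$, vertices with the same image in the branched manifold can have non-isomorphic neighborhoods of radius $d$. This happens however the vertices of $M_4$ are labeled. In particular, the last claim in the proof of \cite[Theorem 6.3]{CMP}, which identifies such neighborhoods, is too strong as stated. What the theorem needs is only that the hexagon around a vertex lifts from $M_4$ to $M_8$, and this is what Lemma \ref{lift} provides.

\end{document}
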